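# Completeness of the classical and quantum Gaussian calculi by Gram factorisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the completeness theorem of Booth, Carette and Comfort: positive affine Lagrangian relations are presented by adding to real affine Lagrangian relations a vacuum state which absorbs rotations and effects. A real relation preparing a given state from as few vacua as possible is, up to translation, the real part of the graph of a Gram factorisation of that state's Hermitian form. Existence of Gram factorisations gives universality, and their uniqueness up to a unitary gives completeness. The presentation of classical Gaussian relations follows by restricting to the fixed points of time reversal.

## 1 Introduction

Graphical calculi replace computations with processes by the rewriting of string diagrams. A calculus is *universal* when every process has a diagram, and *complete* when diagrams denoting the same process can be rewritten into each other. Booth, Carette and Comfort [1] gave a calculus with both properties for Gaussian quantum mechanics with infinitely squeezed states. It extends their calculus for real affine Lagrangian relations [2] by one generator, the vacuum. They also gave a classical counterpart, presenting the Gaussian relations of Stein and Samuelson [12].

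Their proof characterises positive subspaces through a matrix normal form. It then reduces diagrams using graph-like forms, a colour-change lemma and two singular value decompositions. Finally, it solves a system of block matrix equations for the symmetries of the reduced diagram, and factors the solutions. The classical case needs a second series of such computations.

In this paper, we prove both theorems without these steps. Every state diagram is a real relation $R$ applied to some vacua. If $R$ is nonempty and has a kernel, one rotation exposes a vacuum which can be erased. If it has no kernel, then

$$R=\{(\operatorname{Re}Tw,\ a+\operatorname{Re}w)\mid w\in\vec L\},$$

where $L=a+\vec L$ is the state denoted by the diagram and $T$ is a Gram factorisation of the Hermitian form on $\vec L$. Thus $L$ determines $R$ up to a unitary, which the vacua absorb. The same formula constructs a diagram for every positive $L$.

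Besides elementary linear algebra, we use only the presentations of the two vacuum-free calculi (Theorem 1), on which [1] also builds. No lemma of [1] is assumed.

**Related work.** The calculi, the theorems and the initial step of collecting the vacua are from [1]. Shaikh, Yeh and Gogioso [11] obtain Gaussian completeness for a continuous-variable ZX-calculus by translating that result. A later conference paper by the authors of [1] also covers Gaussian circuits [3]. We have seen only its abstract, so our comparisons refer to [1].

Deducing completeness from the uniqueness of a dilation is the strategy of Huot and Staton [7] and Carette et al. [5], and it is used for coisotropic relations in [2]. The closest precedents are the presentations of Gaussian probability by Stein et al. [13] and Sarkis and Zanasi [10], which compare factorisations $\Sigma=AA^{\mathsf T}$ of a covariance matrix. The link between positive Lagrangian subspaces and complex structures is classical: see [6] for the definite case, and [8] and its references for the degenerate case. Our contribution is to use the displayed formula for both universality and completeness, including degenerate and translated states.

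**Structure of paper.** Sections 2 and 3 fix the categorical and symplectic background. Section 4 states the classical theorem. Section 5 sets out the correspondence with Gram factorisations and states the quantum theorem. Appendix A treats rotations, and Appendix B contains the remaining proofs.

## 2 Graphical languages

A **prop** is a strict symmetric monoidal category whose objects are the natural numbers, with monoidal product $\oplus$ acting on objects by addition. Arrows $0\to n$ are **states**, and arrows $n\to0$ are **effects**.

Suppose that we extend a prop $\mathsf B$ by a generator $v:0\to1$ and some equations. Write $v^k$ for $v\oplus\dots\oplus v$ with $k$ factors. The arrows $R\circ(v^k\oplus1_m)$, with $R$ in $\mathsf B$, include $v$ and the arrows of $\mathsf B$, and they are closed under $\circ$ and $\oplus$. Hence every state of the extension has the form

$$R\circ v^k,\qquad R:k\to n\text{ in }\mathsf B.\tag{1}$$

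If $\mathsf B$ is compact, then so is the extension. Bending inputs into outputs is then a bijection between arrows $m\to n$ and states $0\to m+n$, called their **names**.

## 3 Graphical symplectic algebra

### 3.1 Symplectic linear algebra

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. Write vectors of $\mathbb K^{2n}$ as $(z,x)$, and put

$$\omega((z,x),(z',x'))=z\cdot x'-x\cdot z',$$

where the dot product is bilinear. On $\mathbb K^{2m}\oplus\mathbb K^{2n}$, let $\omega_{m,n}$ be $\omega$ on the outputs minus $\omega$ on the inputs. A subspace on which this form vanishes is **isotropic**, and has dimension at most $m+n$. It is **Lagrangian** when equality holds, or equivalently when it is its own symplectic complement.

An **affine Lagrangian relation** $R:m\to n$ is either empty or a translate of a Lagrangian subspace $\vec R$. These relations form a compact prop $\mathsf{AffLagRel}_{\mathbb K}$ under relational composition and direct sum [2]. We identify symplectic matrices with their graphs. Complexification, $R\mapsto R_{\mathbb C}=R+i\vec R$, embeds the real prop in the complex one.

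For nonempty $R$, put $\ker R=\{u\mid(u,0)\in\vec R\}$. We use two facts.

- **(L1)** A nonempty affine Lagrangian relation contained in another is equal to it, since their dimensions agree.
- **(L2)** $\ker R$ is the symplectic complement of the domain of $\vec R$. Indeed, $(u,0)$ lies in $\vec R$ exactly when it is $\omega_{m,n}$-orthogonal to $\vec R$.

### 3.2 Graphical presentation

Let $\mathsf{AffRel}_{\mathbb R}$ be the prop whose arrows $m\to n$ are the possibly empty affine subspaces of $\mathbb R^m\oplus\mathbb R^n$.

**Theorem 1** ([4], [2])**.** *The standard interpretations of graphical affine algebra and graphical symplectic algebra are isomorphisms of props*

$$\mathsf{GAA}_{\mathbb R}\cong\mathsf{AffRel}_{\mathbb R},\qquad\mathsf{GSA}_{\mathbb R}\cong\mathsf{AffLagRel}_{\mathbb R}.$$

We therefore identify vacuum-free diagrams, including those occurring in axioms, with the real relations that they denote.

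### 3.3 Positivity and the vacuum

On $\mathbb C^{2n}$, consider the Hermitian form $h(w,w')=\frac i2\,\omega(\overline w,w')$. On relations we use $\omega_{m,n}$ in place of $\omega$.

**Definition 2.** A complex affine Lagrangian relation $L$ is **positive** if it is empty, or if it contains a real point and $h$ is positive semidefinite on $\vec L$. We write $\mathsf{AffLagRel}^+_{\mathbb C}$ for the collection of these relations.

The **vacuum** on $k$ wires is the Lagrangian subspace

$$V_k=\{(c,-ic)\mid c\in\mathbb C^k\}=V_1^{\oplus k}.$$

In the notation of [1], $V_1$ is the white spider state with phase $(0,i)$. In the coordinate $c$, the form $h$ on $V_k$ is the standard inner product $\overline c\cdot c'$. Moreover $V_k\cap\overline{V_k}=0$, so the only real point of $V_k$ is $0$.

A **symplectic rotation** is a real matrix

$$U=\begin{bmatrix}C&-S\\S&C\end{bmatrix}\qquad\text{with }C+iS\text{ unitary}.$$

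It acts as $C+iS$ both on the coordinate $z+ix$ of $\mathbb R^{2k}$ and on the coordinate $c$ of $V_k$. In particular, *the unitary maps of $(V_k,h)$ are exactly the restrictions of symplectic rotations*. Let $\mathcal R(\theta):1\to1$ be the symplectic rotation given by $e^{i\theta}$, and let $\mathcal S(\vartheta):2\to2$ be the one given by the real plane rotation through $\vartheta$.

## 4 Classical Gaussians

### 4.1 Gaussian relations

Define **time reversal** by $\tau(z,x)=(\overline z,-\overline x)$. It acts on relations through their inputs and outputs, and this action preserves $\circ$ and $\oplus$. It fixes the subspace $V_k$, acting there by $c\mapsto\overline c$.

**Definition 3.** The **Gaussian relations**, $\mathsf{GaussRel}$, are the positive relations $L$ with $\tau L=L$.

These are the quasi-real relations of [1]. The form used there is

$$\chi(w,w')=\overline z\cdot x'+\overline x\cdot z'=\omega(\tau w,w'),$$

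so it vanishes on $\vec L$ exactly when $\tau\vec L=\vec L$. Given this, a nonempty positive $L$ is fixed by $\tau$ exactly when it has a real point with $x=0$: take the midpoint of a real point $a$ and $\tau a$. We make this condition on the translation explicit. In [1], the vanishing of half of the translation appears in the normal form for quasi-real subspaces. It is necessary, since no classical diagram denotes the state $\{x=1\}$.

An affine relation $A$ acts on the $z$ coordinates through

$$\widehat A=\{((z,x),(z',x'))\mid(z,z')\in A,\ \ x\cdot\zeta=x'\cdot\zeta'\text{ for all }(\zeta,\zeta')\in\vec A\},$$

with $\widehat\varnothing=\varnothing$.

**Lemma 4.** *The map $A\mapsto\widehat A$ is an isomorphism from $\mathsf{AffRel}_{\mathbb R}$ onto the sub-prop of $\tau$-fixed relations in $\mathsf{AffLagRel}_{\mathbb R}$.*

We call these real relations **classical**, and identify $A$ with $\widehat A$. An orthogonal matrix $C$ becomes the symplectic rotation $\operatorname{diag}(C,C)$.

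### 4.2 Graphical presentation

**Definition 5** ([1])**.** The prop $\mathsf{GGA}$ extends $\mathsf{GAA}_{\mathbb R}$ by a generator $v:0\to1$ and the equations

$$\mathcal S(\vartheta)\circ v^2=v^2,\qquad E\circ v=1_0,$$

for all $\vartheta\in[0,2\pi)$ and all nonempty classical effects $E:1\to0$. The interpretation $[\![-]\!]$ sends a classical relation $R$ to $R_{\mathbb C}$, and $v$ to $V_1$.

**Theorem 6.** *The interpretation is an isomorphism of compact props $\mathsf{GGA}\cong\mathsf{GaussRel}$.*

The proof is the $\tau$-invariant version of the quantum argument, to which we now turn.

## 5 Symplectic Gaussians

### 5.1 Positive Lagrangian relations

**Definition 7.** A **Gram map** for a nonempty positive state $L$ is a complex-linear surjection $T:\vec L\to V_k$, for some $k$, such that $h(Tw,Tw')=h(w,w')$ for all $w,w'\in\vec L$.

An **encoder** is a nonempty real affine Lagrangian relation with zero kernel.

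**Lemma 8.** *Every nonempty positive state has a Gram map. Any two Gram maps $T,T'$ for it have the same codomain, and $T'=UT$ for a symplectic rotation $U$.*

The next two propositions pass between Gram maps and real relations.

**Proposition 9.** *Let $L:0\to n$ be positive, with a real point $a$ and a Gram map $T:\vec L\to V_k$. Then*

$$R(T,a)=\{(\operatorname{Re}Tw,\ a+\operatorname{Re}w)\mid w\in\vec L\}$$

*is a real affine Lagrangian relation $k\to n$, and $R(T,a)_{\mathbb C}\circ V_k=L$.*

**Proposition 10.** *Let $R:k\to n$ be an encoder. Then $L=R_{\mathbb C}\circ V_k$ is nonempty and positive. It has a Gram map $T$ such that $R=R(T,a)$ for every real point $a$ of $L$.*

**Corollary 11.** *If encoders $R,R'$ satisfy $R_{\mathbb C}\circ V_k=R'_{\mathbb C}\circ V_{k'}$, then $k=k'$ and $R=R'\circ U$ for a symplectic rotation $U$.*

**Example 12.** Let $L=\{((\alpha+i\beta)x,x)\mid x\in\mathbb C\}$ with $\alpha$ real and $\beta\ge0$, so that $h(w,w)=\beta|x|^2$. If $\beta>0$, then $Tw=\sqrt\beta\,(ix,x)$ is a Gram map. The relation $R(T,0)$ is the squeezing $(z,x)\mapsto(\sqrt\beta\,z,x/\sqrt\beta)$ followed by the shear $(z,x)\mapsto(z+\alpha x,x)$. If $\beta=0$, then $k=0$ and $R(T,0)$ is the infinitely squeezed state $\{z=\alpha x\}$.

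### 5.2 Graphical presentation

**Definition 13** ([1])**.** The prop $\mathsf{GSA}^+_{\mathbb C}$ extends $\mathsf{GSA}_{\mathbb R}$ by a generator $v:0\to1$ and the equations

$$\mathcal R(\theta)\circ v=v,\qquad\mathcal S(\vartheta)\circ v^2=v^2,\qquad E\circ v=1_0,$$

for all $\theta\in(-\pi,\pi)$, all $\vartheta\in[0,2\pi)$ and all nonempty real effects $E:1\to0$. The interpretation $[\![-]\!]$ sends a real relation $R$ to $R_{\mathbb C}$, and $v$ to $V_1$.

Our derivations use only the effects $E_t=\{x=t\}$ for $t\in\mathbb R$. By invariance under $\mathcal R(\pi/2)$, the effects $\{z=t\}$ would serve equally well. So the theorem below also holds when the last equation is imposed only for the one-legged spiders of either colour.

**Lemma 14.** *Every state of $\mathsf{GSA}^+_{\mathbb C}$ equals either the empty real relation or $R\circ v^k$ for an encoder $R$. The same holds in $\mathsf{GGA}$, with $R$ classical.*

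**Theorem 15.** *The interpretation of $\mathsf{GSA}^+_{\mathbb C}$ is well defined and faithful, and its image consists exactly of the positive relations. Hence these form a compact prop, and*

$$\mathsf{GSA}^+_{\mathbb C}\cong\mathsf{AffLagRel}^+_{\mathbb C}.$$

In particular, closure of positive relations under composition is a consequence of the proof.

## References

1. R. I. Booth, T. Carette and C. Comfort. Complete equational theories for classical and quantum Gaussian relations. arXiv:2403.10479, 2024.
2. R. I. Booth, T. Carette and C. Comfort. Graphical symplectic algebra. arXiv:2401.07914, 2024.
3. R. I. Booth, T. Carette and C. Comfort. Article 7 in *FSCD 2026*, LIPIcs. doi:10.4230/LIPIcs.FSCD.2026.7.
4. F. Bonchi, R. Piedeleu, P. Sobociński and F. Zanasi. Graphical affine algebra. *LICS*, 2019.
5. T. Carette, E. Jeandel, S. Perdrix and R. Vilmart. Completeness of graphical languages for mixed state quantum mechanics. *ACM Transactions on Quantum Computing*, 2021.
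6. E.-M. Graefe and R. Schubert. Complexified coherent states and quantum evolution with non-Hermitian Hamiltonians. arXiv:1111.1877, 2011.
7. M. Huot and S. Staton. Universal properties in quantum theory. *QPL*, 2018.
8. H. Kim. Simultaneous linear symplectic reduction and orbit fibrations. arXiv:2410.16869, 2024.
9. M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani. Experimental realization of any discrete unitary operator. *Physical Review Letters* 73:58–61, 1994.
10. R. Sarkis and F. Zanasi. Graded string diagrams with applications in probabilistic reasoning. arXiv:2501.18404.
11. R. A. Shaikh, L. Yeh and S. Gogioso. The Focked-up ZX calculus: picturing continuous-variable quantum computation. arXiv:2406.02905, 2024.
12. D. Stein and R. Samuelson. A category for unifying Gaussian probability and nondeterminism. *CALCO*, 2023.
13. D. Stein, F. Zanasi, R. Piedeleu and R. Samuelson. Graphical quadratic algebra. arXiv:2403.02284.

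## A Rotations

The following is the usual Givens elimination, familiar in optics from [9].

**Lemma 16.** *In $\mathsf{GSA}^+_{\mathbb C}$, we have $U\circ v^k=v^k$ for every symplectic rotation $U$. In $\mathsf{GGA}$, this holds for $U=\operatorname{diag}(C,C)$ with $C$ orthogonal.*

*Proof.* Given a unitary matrix, multiply its rows by phases to make its first column real and nonnegative. Real rotations of adjacent rows then turn that column into the first basis vector. The result is block diagonal, and we continue by induction. Thus phases and adjacent real rotations generate the unitary group. For an orthogonal matrix, only the phases $\pm1$ are needed.

These generators fix $v^k$ by the axioms, except for the phase $-1$. In $\mathsf{GSA}^+_{\mathbb C}$, use $\mathcal R(\pi)=\mathcal R(\pi/2)^2$. In $\mathsf{GGA}$, compose $\mathcal S(\pi)\circ v^2=v^2$ with $1_1\oplus E_0$, where $E_0=\{x=0\}$ is classical. Since $\mathcal S(\pi)=\mathcal R(\pi)\oplus\mathcal R(\pi)$ and $E_0\circ\mathcal R(\pi)=E_0$, this gives $\mathcal R(\pi)\circ v=v$. ∎

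## B Proofs

### B.1 Proofs of Section 5

*Proof of Lemma 8.* Let $N$ be the radical of $h$ on $\vec L$. Then $\vec L/N$ is an inner product space, and Gram maps are precisely the isometric isomorphisms $\vec L/N\to V_k$, composed with the quotient map. They exist exactly for $k=\dim\vec L/N$, and any two differ by a unitary map of $V_k$. ∎

*Proof of Proposition 9.* Let $G=\{(Tw,w)\mid w\in\vec L\}$, a complex subspace of dimension $n$. For $g,g'\in G$, we have $\omega_{k,n}(g,g')=0$ because $V_k$ and $\vec L$ are isotropic. We also have $\omega_{k,n}(\overline g,g')=0$ because $T$ preserves $h$. Hence $G+\overline G$ is isotropic.

The input component of a vector in $G\cap\overline G$ lies in $V_k\cap\overline{V_k}=0$. Thus $G\cap\overline G\subseteq0\oplus\ker T$, and

$$\dim(G+\overline G)\ge2n-(n-k)=n+k.$$

So $G+\overline G$ is Lagrangian. It is the complexification of $\operatorname{Re}G$, and therefore $R(T,a)=(0,a)+\operatorname{Re}G$ is a real affine Lagrangian relation.

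Finally, $R(T,a)_{\mathbb C}$ contains $(0,a)+G$. Hence $R(T,a)_{\mathbb C}\circ V_k$ contains $a+\vec L=L$, and equality follows from (L1). ∎

*Proof of Proposition 10.* By (L2), $R$ relates every input to some output. In particular $(0,a_0)\in R$ for some real $a_0$, so $a_0\in L$ and $\vec L=\vec R_{\mathbb C}\circ V_k$.

The relation $\vec R_{\mathbb C}$ also has full domain and zero kernel. Thus each $w\in\vec L$ has a unique $Tw\in V_k$ with $(Tw,w)\in\vec R_{\mathbb C}$, and $T$ is linear and surjective. Since $\vec R_{\mathbb C}$ is isotropic and closed under conjugation,

$$\omega(\overline w,w')=\omega(\overline{Tw},Tw').$$

So $L$ is positive and $T$ is a Gram map.

Let $a$ be any real point of $L$, and choose $u\in V_k$ with $(u,a)\in R_{\mathbb C}$. Taking imaginary parts gives $\operatorname{Im}u\in\ker R=0$. So $u$ is a real point of $V_k$, which forces $u=0$ and $(0,a)\in R$. Taking real parts of $(0,a)+(Tw,w)\in R_{\mathbb C}$ now gives $R(T,a)\subseteq R$. Equality follows from Proposition 9 and (L1). ∎

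*Proof of Corollary 11.* By Proposition 10, the common state has a real point $a$, and $R=R(T,a)$ and $R'=R(T',a)$ for Gram maps $T,T'$. By Lemma 8, $k=k'$ and $T'=UT$. As $U$ is a real matrix, $\operatorname{Re}T'w=U\operatorname{Re}Tw$. Hence $R=R'\circ U$. ∎

*Proof of Lemma 14.* Write the state in the form (1) with $k$ as small as possible. If $R$ is empty, then $R=E_0^{\oplus k}\oplus\varnothing$ with $\varnothing:0\to n$. The effects erase the vacua, leaving $\varnothing$.

Suppose that $R$ is nonempty and $\ker R\ne0$. By Lemma 16, we may replace $R$ by $R\circ U$ for any symplectic rotation $U$. The unitary group is transitive on spheres, so we may assume that $\ker R$ contains the $z_1$-axis. The input coordinate $z_1$ can then be varied freely in $R$, while $x_1$ is constant on $R$ by (L2). Consequently

$$R=E_t\oplus R'$$

for some $t$. Here $R':k-1\to n$ is affine Lagrangian, because $\vec R'$ is isotropic of dimension $k+n-1$. Then $R\circ v^k=R'\circ v^{k-1}$, contradicting minimality.

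In $\mathsf{GGA}$, the empty case is the same. In the other case, $\ker R$ is $\tau$-stable, so if it is nonzero it contains a nonzero vector of the form $(z,0)$ or $(0,x)$. An orthogonal matrix moves this vector onto the $z_1$-axis or the $x_1$-axis. As before, $R$ then splits as $E\oplus R'$, with $E$ a line parallel to that axis. Both factors are $\tau$-fixed because $R$ is, so the same contradiction follows. ∎

*Proof of Theorem 15.*

**Soundness.** Symplectic rotations preserve $V_k$. A nonempty real effect $1\to0$ is a line $\alpha z+\beta x=t$, and its complexification meets $V_1$ at $c=t/(\alpha-i\beta)$. So all the axioms hold.

**Reduction to states.** Take names using the real cup $\{((z,x),(z,-x))\}$. The interpretation commutes with this operation. On relations, it negates the input $x$ coordinates and reorders the coordinates. This real linear bijection carries $\omega_{m,n}$ to $\omega$, so a relation is positive exactly when its name is. It therefore suffices to treat states.

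**Image.** Every state diagram denotes a positive state, by Lemma 14 and Proposition 10. Conversely, the empty state is real, and a nonempty positive state is denoted by $R(T,a)\circ v^k$, by Lemma 8 and Proposition 9.

**Faithfulness.** Suppose that $[\![D]\!]=[\![D']\!]$, and apply Lemma 14 to both diagrams. By Proposition 10, encoders prepare nonempty states. So either both diagrams equal $\varnothing$, or $D=R\circ v^k$ and $D'=R'\circ v^{k'}$ for encoders $R,R'$. In the latter case, Corollary 11 and Lemma 16 give $k=k'$ and

$$D=R'\circ U\circ v^k=R'\circ v^k=D'.\qquad∎$$

### B.2 Proofs of Section 4

*Proof of Lemma 4.* Let $R$ be real, nonempty and $\tau$-fixed. Group its input and output coordinates together as $(z,x)$. With each point $(z,x)$, it contains $(z,-x)$ and hence $(z,0)$. So $R=A\times X$, with $A$ affine and $X$ linear. Such a product is Lagrangian exactly when $X$ is the annihilator of $\vec A$ appearing in the definition of $\widehat A$. Thus $A\mapsto\widehat A$ is a bijection onto the $\tau$-fixed real relations.

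Its inverse forgets $x$. This preserves identities, symmetries and $\oplus$. It preserves composition because all witnesses can be chosen with $x=0$. ∎

*Proof of Theorem 6.* The axioms are among those already shown to be sound. The generators denote positive $\tau$-fixed relations, so by Theorem 15 every diagram does. The cup used above is classical, and taking names commutes with $\tau$. It again suffices to treat states, and the empty state is handled as before.

**Image.** Let $L$ be a nonempty Gaussian state, and choose a real point $a\in L$ with $\tau a=a$. Since $\tau$ is a conjugate-linear involution, $\vec L=F\oplus iF$, where $F$ is its real subspace of fixed vectors. On $F$, the coordinate $z$ is real and $x$ is imaginary, so $h$ is real-valued.

Choose a real basis of $F$ consisting of $h$-orthonormal vectors $f_1,\dots,f_k$ and a basis of the radical. It is also a complex basis of $\vec L$. Send $f_j$ to $(e_j,-ie_j)\in V_k$, where $e_j$ is the $j$th standard basis vector, and send the radical to zero. This defines a Gram map $T$ commuting with $\tau$. Since $\operatorname{Re}$ also commutes with $\tau$, the relation $R(T,a)$ is classical. By Proposition 9, the diagram $R(T,a)\circ v^k$ denotes $L$.

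**Faithfulness.** By Lemma 14 and Corollary 11, two diagrams denoting the same nonempty state can be written as $R\circ v^k$ and $R'\circ v^k$, where $R,R'$ are classical encoders and $R=R'\circ U$. Applying time reversal gives $R=R'\circ(\tau U\tau)$.

For any input $u$, choose $b$ with $(u,b)\in R$. Both $(Uu,b)$ and $(\tau U\tau u,b)$ lie in $R'$, which has zero kernel. Hence $U=\tau U\tau$, which says that $U=\operatorname{diag}(C,C)$ with $C$ orthogonal. Lemma 16 now gives $R\circ v^k=R'\circ v^k$ in $\mathsf{GGA}$. ∎
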